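\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\hF}{\widehat{\mathcal{F}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\hD}{\widehat{\mathcal{D}}}
\newcommand{\cV}{\mathcal{V}_{1,0}}
\newcommand{\W}{W_{1+\infty}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sQ}{\mathsf{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ct}{ct}
\DeclareMathOperator{\ad}{ad}

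\title{The trace of the Heisenberg category via averaged dots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We give a short proof of the theorem of Cautis, Lauda, Licata and Sussan that the trace of Khovanov's Heisenberg category is a central quotient of $\W$, and that the center of the category is the level one Fock module. The isomorphism is given by a closed formula on a Poincar\'e--Birkhoff--Witt basis.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Frobenius characteristic
\[
\bigoplus_{m\ge 0} Z(\CC[S_m])\cong \Sym
\]
equips the symmetric functions with two families of operators. Induction and restriction give a Heisenberg algebra, while multiplication by central elements of the group algebras gives operators which are diagonal in the Schur basis. Frenkel and Wang \cite{FW} obtained a Virasoro algebra by commuting the first family with the sum of all transpositions. Using all power sums of Jucys--Murphy elements, Lascoux and Thibon \cite{LT} obtained an action of the algebra $\W$, for which $\Sym$ is the canonical level one module $\cV$.

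Khovanov \cite{Kh} encoded induction and restriction in a monoidal category $\cH$ of planar diagrams. Its trace $\Tr(\cH)$ is the algebra of diagrams on an annulus, and it acts on the space $Z(\cH)$ of closed planar diagrams by encircling them. Cautis, Lauda, Licata and Sussan discovered that this construction produces the $W$-algebra itself. Write $I\subset\W$ for the ideal generated by the central elements $C-1$ and $w_{0,0}$ (see Section~\ref{sec:W}). The purpose of this paper is to give a short proof of their theorem.

\begin{theorem}[{\cite[Theorem 1]{CLLS}}]\label{thm:main}
The algebras $\Tr(\cH)$ and $\W/I$ are isomorphic. The center $Z(\cH)$ is a faithful irreducible $\Tr(\cH)$-module, and the isomorphism can be chosen so that this module is $\cV$.
\end{theorem}

The proof in \cite{CLLS}, modeled on an argument of Schiffmann and Vasserot \cite{SV}, compares the two algebras through their actions on $\Sym$. It derives Heisenberg and Virasoro relations in $\Tr(\cH)$ by long diagrammatic calculations, and finds the size of $\Tr(\cH)$ from Khovanov's basis theorem and Solleveld's computation of Hochschild homology \cite{S}. It then uses a faithfulness argument for each algebra, matches three generators, and compares Poincar\'e series. Reeks and Savage \cite{RS} later avoided Solleveld's theorem and determined the traces of Frobenius Heisenberg categories as vector spaces, leaving the algebra structure in that generality as a conjecture. We know of no other proof of the algebra isomorphism.

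We keep the idea of comparing actions on $\Sym$, but change the generators. In place of putting $k$ dots on one strand of an $n$-cycle $\sigma_n$, we average each dot over all the strands. The correspondence with differential operators is then exact:
\begin{equation}\label{eq:intro}
\Big[\sigma_n\Big(\frac{x_1+\dots+x_n}{n}\Big)^{k}\Big]
\ \longmapsto\ t^{-l}\Big(\frac{l-1}{2}-t\partial_t\Big)^{k},
\end{equation}
where $l=n$ for upward strands and $l=-n$ for downward strands. The reason is that inserting $x_1+\dots+x_n$ amounts to taking a commutator with the sum of all transpositions. After adding suitable polynomials in the bubbles to the left sides of \eqref{eq:intro}, and polynomials in $t\partial_t$ to the right sides, we prove three statements.
\begin{enumerate}
\item Ordered monomials in the differential operators act on $\Sym$ by linearly independent operators (Proposition~\ref{prop:independent}).
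\item Ordered monomials in the diagrams span $\Tr(\cH)$ (Proposition~\ref{prop:span}).
\item Each of the diagrams acts on $\Sym$ in the same way as the corresponding differential operator (Lemmas~\ref{lem:cycles} and~\ref{lem:bubbles}).
\end{enumerate}
The isomorphism follows at once. No commutator is calculated in $\Tr(\cH)$ and no dimensions are counted. From \cite{Kh} we take the action of $\cH$ on symmetric group modules and the elementary spanning half of the basis theorem. The other inputs are the Frobenius characteristic, the eigenvalues of the Jucys--Murphy elements, and the semi-infinite wedge representation. No result of \cite{CLLS}, \cite{RS}, \cite{S} or \cite{SV} is used.

Several ingredients have earlier sources. For $k\le1$, the elements \eqref{eq:intro} are the Heisenberg and Virasoro generators of \cite{CLLS}. Products of averaged cycles are the type $A$ case of the spanning set found by Ciubotaru and He \cite{CH} for the cocenter of a graded Hecke algebra, and Lemma~\ref{lem:hecke} is that case of their spanning argument. Producing $W$-algebra generators from Heisenberg operators by commutators is the method of \cite{FW,LT}, and of Lehn \cite{L} and Li, Qin and Wang \cite{LQW} for Hilbert schemes. Formula \eqref{eq:kerov} for the bubbles goes back to Kerov \cite{Ke} and Biane \cite{B}, and was brought to $\cH$ by Kvinge, Licata and Mitchell \cite{KLM}. Faithfulness of the Fock module is proved by a different method in \cite[Appendix F]{SV}; we adapt the familiar way of detecting an element of an enveloping algebra on a tensor power.

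The statement about the center requires some care. The map \eqref{eq:intro} identifies $\Sym$ with $\cV$, but it identifies $Z(\cH)$ with the twist of $\cV$ by an explicit automorphism of $\W/I$. Composing with this automorphism gives the isomorphism in Theorem~\ref{thm:main}. Remark~\ref{rem:twist} shows that this step cannot be omitted.

\subsection{Further directions}
Averaged cycles make sense in Heisenberg categories of any central charge, and may be useful for the conjecture of \cite{RS}. One would need a substitute for the module $\Sym$. We do not address that problem here.

\subsection{Outline}
Section~\ref{sec:H} states what we need about symmetric groups and $\cH$. Section~\ref{sec:W} defines $\W$ and proves (1). Section~\ref{sec:trace} proves (2) and (3) and deduces Theorem~\ref{thm:main}.

\section{The Heisenberg category $\cH$}\label{sec:H}

\subsection{Symmetric groups and Fock space}\label{sec:fock}
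Let $\cF=\Sym=\CC[p_1,p_2,\dots]$, with the bilinear form for which the Schur functions $s_\lambda$ are orthonormal. Multiplication by $p_n$ has adjoint $p_n^\perp=n\,\partial/\partial p_n$, and $\cF$ is irreducible under these operators.

Put $A_m=\CC[S_m]$, with the usual inclusions $A_m\subset A_{m+n}$. Let $E_m\colon A_{m+n}\to A_m$ be the $A_m$-bimodule map which fixes $S_m$ and kills all other permutations. For $g\in S_m$, let $p_g$ be the product of the $p_n$ over the cycle lengths $n$ of $g$. The linear map $\ch\colon A_m\to\cF$, $g\mapsto p_g/m!$, restricts to an isomorphism from $Z(A_m)$ to the degree $m$ part of $\cF$, with inverse
\begin{equation}\label{eq:chinv}
v\longmapsto\sum_{g\in S_m}\langle v,p_g\rangle\, g.
\end{equation}
Under this map $s_\lambda$ corresponds to the irreducible character $\sum_g\chi^\lambda(g)g$; see \cite[I.7]{M}. We use $\ch$ to identify $\cF$ with $\bigoplus_m Z(A_m)$, and its degree completion $\hF$ with $\prod_m Z(A_m)$.

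The Jucys--Murphy elements $J_i=\sum_{j<i}(j\ i)$ commute with one another. A symmetric polynomial in $J_1,\dots,J_m$ is central in $A_m$. Multiplication by it in $A_m$ scales $s_\lambda$ by the value of the polynomial at the contents $\ct(\square)$ of the boxes of $\lambda$, where content means column minus row \cite{J} (see also \cite[Section 2.3]{LT}). In particular, put $K_m=J_1+\dots+J_m$, and let $K\in\End(\cF)$ act on $Z(A_m)$ as multiplication by $K_m$. Then
\begin{equation}\label{eq:K}
Ks_\lambda=\sum_{\square\in\lambda}\ct(\square)\,s_\lambda.
\end{equation}

\subsection{The category}
Khovanov's additive $\CC$-linear monoidal category $\cH'$ has unit $\one$ and two generating objects, an upward strand $\sP$ and a downward strand $\sQ$. Morphisms between words in $\sP$ and $\sQ$ are linear combinations of oriented planar diagrams made of crossings, cups and caps. They are taken up to isotopy and the following local relations \cite[Section 2.1]{Kh}.
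\begin{itemize}
\item Upward crossings satisfy the relations of the symmetric group.
\item The double crossing $\sP\sQ\to\sQ\sP\to\sP\sQ$ is the identity. The double crossing $\sQ\sP\to\sP\sQ\to\sQ\sP$ is the identity minus the composite $\sQ\sP\to\one\to\sQ\sP$ of a cap and a cup.
\item A counterclockwise circle equals $1$, and a left curl equals $0$.
\end{itemize}
The last two items give an isomorphism
\begin{equation}\label{eq:QP}
\sQ\sP\cong\sP\sQ\oplus\one.
\end{equation}
The category $\cH$ is the Karoubi envelope of $\cH'$. Its center is the commutative algebra $Z(\cH)=\End(\one)$.

\subsection{The degenerate affine Hecke algebra}
A right curl is drawn as a dot. On $\sP^n$ or $\sQ^n$, write $x_i$ for a dot on the $i$th strand. Let $B_n^+\subset\End(\sP^n)$ and $B_n^-\subset\End(\sQ^n)$ be the subalgebras generated by dots and crossings. They are images of the degenerate affine Hecke algebra and its opposite \cite[Section 2.1]{Kh}. Thus in both algebras the crossings satisfy the relations of $S_n$, the $x_i$ commute, and
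\begin{equation}\label{eq:slide}
gx_i-x_{g(i)}g\ \text{ is a linear combination of permutations}\qquad(g\in S_n).
\end{equation}
Let $\tilde c_k\in Z(\cH)$ be the counterclockwise circle with $k$ dots. We have $\tilde c_0=1$ and $\tilde c_1=0$.

\begin{proposition}[{\cite[Section 2.1]{Kh}}]\label{prop:khovanov}
The algebra $Z(\cH)$ is generated by the $\tilde c_k$. The space $\End(\sP^m\sQ^n)$ is spanned by the morphisms
\[
f^+\otimes f^-\otimes z\qquad(f^+\in B_m^+,\ f^-\in B_n^-,\ z\in Z(\cH))
\]
together with morphisms which factor through $\sP^{m-r}\sQ^{n-r}$ for some $r\ge1$.
\end{proposition}

This is \cite[Proposition 2]{Kh} together with the spanning assertions in \cite[Propositions 3 and 5]{Kh}. Khovanov's spanning diagrams are matchings of the endpoints, with dots near the ends of the strands and bubbles on the far right. If every strand joins the bottom to the top, the diagram is of the first kind. Otherwise the matching can be drawn with its caps below its cups, and the diagram is of the second kind.

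\section{The algebra $\W$}\label{sec:W}

Let $\cD$ be the algebra of differential operators on $V=\CC[t,t^{-1}]$. It has a basis $t^lD^k$ with $l\in\ZZ$ and $k\ge0$, where $D=t\partial_t$. The Lie algebra $\hD$ has a basis consisting of elements $w_{l,k}$ and a central element $C$. In terms of the linear map $w\colon t^lD^k\mapsto w_{l,k}$, its bracket is
\[
[w(d),w(d')]=w(dd'-d'd)+\Psi(d,d')\,C.
\]
Here $\Psi$ is the skew-symmetric form which pairs $t^l\CC[D]$ only with $t^{-l}\CC[D]$, and
\[
\Psi\big(t^lf(D),\,t^{-l}g(D)\big)=\sum_{j=0}^{l-1}f(j-l)\,g(j)\qquad(l\ge0).
\]
Taking $f$ and $g$ to be exponentials gives the presentation used in \cite{CLLS}. The algebra $\W$ is the enveloping algebra of $\hD$, and $I=(C-1,w_{0,0})$. The module $\cV$ is the unique irreducible module on which $C=1$ and which has a nonzero vector killed by all $w_{l,k}$ with $l\ge0$.

We recall the standard model of $\cV$; see \cite{FKRW} and \cite[Chapter 14]{Ka}. Let $\Lambda$ be the space with basis the wedges
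\[
\omega=t^{j_1}\wedge t^{j_2}\wedge\cdots,\qquad j_1<j_2<\cdots,\qquad j_{i+1}=j_i+1\text{ for }i\gg0.
\]
It is a $\hD$-module on which $C=1$. For $l\ne0$, the element $w(t^lf(D))$ acts by the Leibniz rule. The element $w(f(D))$ multiplies $\omega$ by the sum of $f(j)$ over the exponents $j<0$ present in $\omega$, minus the sum of $f(j)$ over the exponents $j\ge0$ absent from $\omega$. In both cases
\begin{equation}\label{eq:leibniz}
w(d)(v\wedge\omega)=dv\wedge\omega+v\wedge w(d)\omega\qquad(d\in\cD,\ v\in V).
\end{equation}
Put $\Omega_r=t^r\wedge t^{r+1}\wedge\cdots$. The boson--fermion correspondence
\[
s_\lambda=t^{-\lambda_1}\wedge t^{1-\lambda_2}\wedge t^{2-\lambda_3}\wedge\cdots
\]
identifies $\cF$ with a submodule of $\Lambda$, on which
\begin{equation}\label{eq:boson}
w_{-n,0}=p_n,\qquad w_{n,0}=p_n^\perp\qquad(n\ge1).
\end{equation}
So $\cF$ is irreducible. Its vector $1=\Omega_0$ is killed by the $w_{l,k}$ with $l\ge0$, and hence $\cF=\cV$.

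The eigenvalue of $w(f(D))$ on $s_\lambda$ is $\sum_i\big(f(i-1-\lambda_i)-f(i-1)\big)$. Telescoping along each row of $\lambda$ gives
\begin{equation}\label{eq:diagonal}
w(f(D))\,s_\lambda=\sum_{\square\in\lambda}\big(f(-\ct(\square)-1)-f(-\ct(\square))\big)\,s_\lambda.
\end{equation}
In particular $I$ acts by zero on $\cF$, and $w(D(D+1)/2)$ acts as $K$, by \eqref{eq:K}.

We now choose a basis suited to diagrams. Let $\Gamma=(\ZZ\times\ZZ_{\ge0})\setminus\{(0,0)\}$. For $(l,k)\in\Gamma$ define
\begin{equation}\label{eq:a}
\begin{aligned}
a_{l,k}&=w\Big(t^{-l}\big(\tfrac{l-1}{2}-D\big)^k\Big)\qquad(l\ne0),\\
a_{0,k}&=\tfrac{(-1)^k}{k+1}\,w\big((D+1)^{k+1}-D^{k+1}\big).
\end{aligned}
\end{equation}
Each $a_{l,k}$ is $(-1)^kw_{-l,k}$ plus terms of lower order in $D$. Hence the $a_\gamma$ for $\gamma\in\Gamma$, together with $C$ and $w_{0,0}$, form a basis of $\hD$. From $Dt^{-l}=t^{-l}(D-l)$ and
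\[
\tfrac12(D-l)(D-l+1)-\tfrac12D(D+1)=l\big(\tfrac{l-1}{2}-D\big)
\]
we obtain the following identity of operators on $\cF$:
\begin{equation}\label{eq:recursion}
[K,a_{l,k}]=l\,a_{l,k+1}\qquad(l\ne0).
\end{equation}

Fix a total order on $\Gamma$ in which the pairs with $l>0$ come first, those with $l<0$ next, and those with $l=0$ last. An \emph{ordered monomial} in a family indexed by $\Gamma$ is a product, possibly empty, whose indices weakly increase.

\begin{proposition}\label{prop:independent}
The ordered monomials in the $a_\gamma$ act on $\cF$ by linearly independent operators. Consequently they form a basis of $\W/I$, and $\W/I$ acts faithfully on $\cF$.
\end{proposition}

\begin{proof}
The ordered monomials span $\W/I$ by the Poincar\'e--Birkhoff--Witt theorem, so it suffices to prove the first assertion. Let $y\in\W$ be a nontrivial linear combination of them, and let $r$ be the greatest length of a monomial occurring in $y$. We will test $y$ on wedges with $r$ widely separated factors.

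Let $\hD$ act on $V$ through $\cD$, with $C=0$, and consider the module $V^{\otimes r}\otimes\Lambda$. A monomial acts on it by distributing its letters among the $r+1$ tensor factors in all possible ways. This gives elements $y_\omega\in\cD^{\otimes r}$, indexed by the basis wedges $\omega$ and almost all zero, such that
\[
y(v\otimes\Omega_r)=\sum_\omega y_\omega v\otimes\omega\qquad\text{for all }v\in V^{\otimes r}.
\]
Project $y_{\Omega_r}$ to $(\cD/\CC1)^{\otimes r}$. A term dies unless each of the first $r$ factors receives a letter. The surviving terms therefore come from monomials of length $r$, and $a_{\gamma_1}\cdots a_{\gamma_r}$ contributes
\[
\sum_{g\in S_r}\bar a_{\gamma_{g(1)}}\otimes\dots\otimes\bar a_{\gamma_{g(r)}},
\]
where $\bar a_\gamma$ is the image of $a_\gamma$ in $\cD/\CC1$. The $\bar a_\gamma$ form a basis of that space, so distinct ordered monomials give linearly independent tensors. Thus $y_{\Omega_r}\ne0$.

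Write $y_\omega=\sum_{\mathbf l\in\ZZ^r}t_1^{l_1}\cdots t_r^{l_r}\,q_{\mathbf l,\omega}(D_1,\dots,D_r)$, where $t_i$ and $D_i$ act on the $i$th factor. Finitely many of the polynomials $q_{\mathbf l,\omega}$ are nonzero, and at least one is. By \eqref{eq:leibniz}, the wedge product $V^{\otimes r}\otimes\Lambda\to\Lambda$ is a module map. So for $\mathbf j\in\ZZ^r$ we have the following equality in $\cF$:
\[
y\,(t^{j_1}\wedge\dots\wedge t^{j_r}\wedge\Omega_r)
=\sum_{q_{\mathbf l,\omega}\ne0}q_{\mathbf l,\omega}(\mathbf j)\;
t^{j_1+l_1}\wedge\dots\wedge t^{j_r+l_r}\wedge\omega.
\]
Suppose that $j_2-j_1,\dots,j_r-j_{r-1}$ and $-j_r$ are all sufficiently large. Then the exponents in each wedge on the right are already increasing, so these wedges are distinct basis vectors. Such $\mathbf j$ are Zariski dense in $\CC^r$. For one of them some $q_{\mathbf l,\omega}(\mathbf j)$ is therefore nonzero, and $y$ does not annihilate $\cF$.
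\end{proof}

\section{Trace of $\cH$}\label{sec:trace}

\subsection{Definitions and conventions}
The trace $\Tr(\cH)$ is the quotient of $\bigoplus_X\End(X)$ by the span of all $f\circ f'-f'\circ f$ with $f\colon X\to Y$ and $f'\colon Y\to X$. Write $[f]$ for the class of $f$. The rule $[f][f']=[f\otimes f']$ makes $\Tr(\cH)$ an algebra. The natural map $\Tr(\cH')\to\Tr(\cH)$ is an isomorphism, whose inverse regards an endomorphism of a summand of $X$ as an endomorphism of $X$.

Let $\sigma_n=(1\ 2\ \cdots\ n)$. For $n\ge1$ and $k\ge0$ define
\[
h_{\pm n,k}=\Big[\sigma_n\Big(\frac{x_1+\dots+x_n}{n}\Big)^k\Big],
\]
where the endomorphism in brackets is taken in $B_n^\pm$. Since $\tilde c_0=1$ and $\tilde c_1=0$, we can define the remaining elements $h_\gamma$, $\gamma\in\Gamma$, by an identity of power series in $u^{-1}$:
\begin{equation}\label{eq:h0}
\sum_{k\ge1}h_{0,k}\,u^{-k-1}=\log\Big(\sum_{k\ge0}[\tilde c_k]\,u^{-k}\Big).
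\end{equation}
The $h_{0,k}$ commute, and they generate the same subalgebra as the $[\tilde c_k]$.

\subsection{Trace of the degenerate affine Hecke algebra}

\begin{lemma}\label{lem:hecke}
Fix a sign $\pm$. The class of any element of $B_n^\pm$ is a linear combination of ordered monomials in the $h_{l,k}$ with $\pm l>0$.
\end{lemma}

\begin{proof}
By \eqref{eq:slide}, $B_n^\pm$ is spanned by elements $gq$, with $g\in S_n$ and $q$ a homogeneous polynomial in the $x_i$. We use induction on $e=\deg q$, and write $\equiv$ for equality modulo the classes of such elements of degree less than $e$. For $\pi\in S_n$ and $q'$ of degree $e-1$, the trace relation and \eqref{eq:slide} give
\begin{align*}
[g\,x_iq']&\equiv[x_{g(i)}\,g\,q']=[g\,x_{g(i)}q'],\\
[g\,q]&=[\pi g\,q\,\pi^{-1}]\equiv[\pi g\pi^{-1}\,\pi(q)].
\end{align*}
The first line lets us replace every $x_i$ in $q$ by the average of the variables on the cycle of $g$ through $i$. We may thus assume that $q$ is a monomial in these averages. Each cycle of $g$ now has a length $n_i$ and an exponent $k_i$. The second line lets us relabel the strands so that the cycles become $\sigma_{n_i}$, standing side by side in any order we choose. The resulting class is the product of the $h_{\pm n_i,k_i}$ in that order.
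\end{proof}

\subsection{$\Tr(\cH)$ as a vector space}

\begin{proposition}\label{prop:span}
The ordered monomials in the $h_\gamma$ span $\Tr(\cH)$.
\end{proposition}

\begin{proof}
By \eqref{eq:QP}, each object $X$ is a summand of a finite direct sum of objects $X_i$ of the form $\sP^m\sQ^n$. Write $1_X=\sum_i\pi_i\iota_i$ with $\iota_i\colon X\to X_i$ and $\pi_i\colon X_i\to X$. Then $[f]=\sum_i[\iota_if\pi_i]$ for $f\in\End(X)$, so it suffices to treat endomorphisms of $\sP^m\sQ^n$.

An endomorphism which factors through $\sP^{m-r}\sQ^{n-r}$ has the same class as an endomorphism of that object. By Proposition~\ref{prop:khovanov} and induction on $m+n$, the trace is therefore spanned by the products $[f^+][f^-][z]$. Lemma~\ref{lem:hecke} applies to the first two factors, and the third is a polynomial in the $h_{0,k}$.
\end{proof}

\subsection{A representation of the category $\cH'$}\label{sec:rep}
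Khovanov \cite[Section 3]{Kh} defines an action of $\cH'$ on $\bigoplus_mA_m\text{-mod}$ in which $\sP$ is induction and $\sQ$ is restriction. Between $A_m$-modules and $A_{m+n}$-modules, both $\sP^n$ and $\sQ^n$ are given by the bimodule $A_{m+n}$, and morphisms act as follows.
\begin{itemize}
\item The crossings act through the adjacent transpositions of $m+1,\dots,m+n$, and the dots through $J_{m+1},\dots,J_{m+n}$. These elements multiply on the right for $\sP^n$ and on the left for $\sQ^n$.
\item The nested cups and caps $\one\to\sP^n\sQ^n\to\one$ are the maps
\[
A_{m+n}\to A_{m+n}\otimes_{A_m}A_{m+n}\to A_{m+n}
\]
given by $1\mapsto\sum_{g\in S_{m+n}/S_m}g\otimes g^{-1}$ and by multiplication.
\item The nested cups and caps $\one\to\sQ^n\sP^n\to\one$ are the inclusion $A_m\to A_{m+n}$ and the projection $E_m$.
\end{itemize}
The endomorphisms of the identity functor form the space $\prod_mZ(A_m)=\hF$. The action of closed diagrams therefore gives a map $\Theta\colon Z(\cH)\to\hF$.

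The trace acts on both $Z(\cH)$ and $\hF$ by encircling, a standard construction (see \cite[Section 6]{BGHL}). If $X$ is an object of $\cH'$ with dual $X^*$, and $f\in\End(X)$, then $[f]\cdot z$ is the composite
\begin{equation}\label{eq:encircle}
\one\xrightarrow{\ \text{cups}\ }X\,\one\,X^*\xrightarrow{\ f\otimes z\otimes1\ }X\,\one\,X^*\xrightarrow{\ \text{caps}\ }\one.
\end{equation}
This depends only on $[f]$, because isotopy lets a morphism of $\cH'$ slide around the cups and caps. It is an algebra action because the cups and caps of a tensor product are nested. The two actions are given by the same formula, so $\Theta$ is $\Tr(\cH)$-linear.

When $X$ is a word, $[f]$ shifts degree by the number of $\sP$'s minus the number of $\sQ$'s. So $\Tr(\cH)$ preserves $\cF$, and acts on $\hF$ term by term. The class of a closed diagram $z$ acts on $Z(A_m)$ as multiplication in $A_m$ by the component $\Theta(z)_m$. An element $f\in B_n^\pm$ acts on the bimodule $A_{m+n}$ through some $b\in A_{m+n}$ commuting with $A_m$, and \eqref{eq:encircle} becomes
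\begin{align}
[f]\cdot z&=\sum_{g\in S_{m+n}/S_m}g\,bz\,g^{-1}&&(f\in B_n^+,\ z\in Z(A_m)),\label{eq:up}\\
[f]\cdot z&=E_m(bz)&&(f\in B_n^-,\ z\in Z(A_{m+n})).\label{eq:down}
\end{align}

\begin{lemma}\label{lem:cycles}
For $l\ne0$, the elements $h_{l,k}$ and $a_{l,k}$ act on $\cF$ by the same operator.
\end{lemma}

\begin{proof}
Let $n=|l|$. For $h_{l,k}$ we have
\[
b=\sigma\Big(\frac{K_{m+n}-K_m}{n}\Big)^k,
\]
where $\sigma$ is an $n$-cycle on $m+1,\dots,m+n$. Note that $p_{\sigma^{\pm1}g}=p_np_g$ for $g\in S_m$.

Suppose first that $k=0$. Since $\ch$ is invariant under conjugation, it sends the right side of \eqref{eq:up} to $\frac{(m+n)!}{m!}\ch(\sigma z)=p_n\ch(z)$. By \eqref{eq:chinv}, the coefficient of $g\in S_m$ on the right side of \eqref{eq:down} is
\[
\langle\ch(z),p_{\sigma^{-1}g}\rangle=\langle p_n^\perp\ch(z),p_g\rangle.
\]
Thus $h_{n,0}$ acts as $p_n$ and $h_{-n,0}$ acts as $p_n^\perp$. This agrees with \eqref{eq:boson}.

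Now $K_{m+n}$ is central in $A_{m+n}$, while $K_m$ commutes with $b$ and can be pulled out of $E_m$. So multiplying $b$ by $K_{m+n}-K_m$ replaces the operator $T$ in \eqref{eq:up} by $KT-TK$, and replaces the operator $T$ in \eqref{eq:down} by $TK-KT$. For either sign of $l$ we get $[K,h_{l,k}]=l\,h_{l,k+1}$ on $\cF$. This is the recursion \eqref{eq:recursion}, and the lemma follows by induction on $k$.
\end{proof}

\begin{lemma}\label{lem:bubbles}
For $k\ge1$, the elements $h_{0,k}$ and $a_{0,k}$ act on $\cF$ by the same operator.
\end{lemma}

\begin{proof}
By \eqref{eq:down} with $n=1$ and $z=1$, we have $\Theta(\tilde c_k)_m=E_m(J_{m+1}^k)$. Hence $\sum_k[\tilde c_k]u^{-k}$ acts on $Z(A_m)$ as multiplication by $uG_m$, where
\[
G_m=E_m\big((u-J_{m+1})^{-1}\big),\qquad G_0=u^{-1}.
\]
For $m\ge1$ put $s=(m\ \,m{+}1)$, $\alpha=(u-J_m)^{-1}$ and $\beta=(u-J_{m+1})^{-1}$. The relation $sJ_{m+1}=J_ms+1$ gives $s\beta=\alpha s+\alpha\beta$. Using this twice, together with $\alpha\beta=\beta\alpha$, we find
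\[
\beta=s\alpha s+s\beta\alpha=s\alpha s+\alpha s\alpha+\alpha^2\beta.
\]
Apply $E_m$. For $g\in S_m$, the permutation $sgs$ lies in $S_m$ exactly when $g\in S_{m-1}$, and then it equals $g$. So $E_m(s\alpha s)=G_{m-1}$. Also $E_m(\alpha s\alpha)=\alpha E_m(s)\alpha=0$. Therefore $G_m=G_{m-1}+\alpha^2G_m$, and by induction
\begin{equation}\label{eq:kerov}
uG_m=\prod_{i=1}^m\frac{(u-J_i)^2}{(u-J_i)^2-1}.
\end{equation}
By \eqref{eq:h0} and Section~\ref{sec:fock}, the series $\sum_kh_{0,k}u^{-k-1}$ scales $s_\lambda$ by the sum, over the contents $c$ of the boxes of $\lambda$, of
\[
\log\frac{(u-c)^2}{(u-c)^2-1}=\varphi(-c-1)-\varphi(-c),
\qquad\text{where}\quad\varphi(D)=\log\frac{u+D+1}{u+D}.
\]
By \eqref{eq:diagonal}, the series acts as $w(\varphi(D))$. Expanding the logarithm and comparing with \eqref{eq:a} gives
\[
w(\varphi(D))=w_{0,0}\,u^{-1}+\sum_{k\ge1}a_{0,k}\,u^{-k-1}.\qedhere
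\]
\end{proof}

\subsection{$\Tr(\cH)$ as an algebra}

\begin{theorem}\label{thm:iso}
There is an algebra isomorphism $\psi\colon\Tr(\cH)\to\W/I$ with $\psi(h_\gamma)=a_\gamma$ for all $\gamma\in\Gamma$. It intertwines the two actions on $\cF$, both of which are faithful.
\end{theorem}

\begin{proof}
The ordered monomials in the $h_\gamma$ span $\Tr(\cH)$, by Proposition~\ref{prop:span}. By Lemmas~\ref{lem:cycles} and~\ref{lem:bubbles}, they act on $\cF$ as the corresponding monomials in the $a_\gamma$. By Proposition~\ref{prop:independent}, the latter act by linearly independent operators and form a basis of $\W/I$. Hence the algebra homomorphisms $\Tr(\cH)\to\End(\cF)$ and $\W/I\to\End(\cF)$ are both injective, and they have the same image.
\end{proof}

\begin{remark}
The isomorphism $\psi$ is the one constructed in \cite{CLLS}. That map is specified on three generators by $[1_{\sP}]\mapsto w_{-1,0}$, $[1_{\sQ}]\mapsto w_{1,0}$ and $[c_0+c_1]\mapsto w_{0,2}$, where the clockwise bubbles $c_0$ and $c_1$ equal $\tilde c_2$ and $\tilde c_3$. These generators are $h_{1,0}$, $h_{-1,0}$ and $h_{0,1}+h_{0,2}$, and \eqref{eq:a} gives the same values modulo $I$.
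\end{remark}

\subsection{The action of $\Tr(\cH)$ on the center}
The empty diagram $1\in Z(\cH)$ acts as the identity element of every $A_m$. Hence
\[
\Theta(1)=\sum_{m\ge0}\frac{p_1^m}{m!}=e^{p_1}\in\hF.
\]
We will conjugate by this series, which plays the same role in the treatment of stable conjugacy classes in \cite[Section 4]{LT}.

The derivation $\ad w_{-1,0}$ of $\W$ kills $C$ and $w_{0,0}$, and it sends $w_{l,k}$ into the span of $C$ and the $w_{l-1,k'}$ with $k'<k$. It is therefore locally nilpotent, and $\tau=\exp(-\ad w_{-1,0})$ defines an automorphism of $\W/I$. Since $w_{-1,0}$ acts as $p_1$, we have
\begin{equation}\label{eq:conjugate}
y\,(e^{p_1}v)=e^{p_1}\,\tau(y)v\qquad(y\in\W/I,\ v\in\cF).
\end{equation}
Indeed, this follows by summing over $m$ the operator identities
\[
y\,\frac{p_1^m}{m!}=\sum_{i+j=m}\frac{p_1^i}{i!}\,\frac{(-\ad p_1)^j(y)}{j!}.
\]

\begin{corollary}\label{cor:center}
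The map $\Phi(z)=e^{-p_1}\Theta(z)$ is a linear isomorphism from $Z(\cH)$ to $\cF=\cV$, and
\[
\Phi(h\cdot z)=\tau\psi(h)\,\Phi(z)\qquad(h\in\Tr(\cH),\ z\in Z(\cH)).
\]
In particular, $Z(\cH)$ is a faithful irreducible $\Tr(\cH)$-module.
\end{corollary}

\begin{proof}
Every $z\in Z(\cH)$ equals $[z]\cdot1$. If $\Theta(z)=0$, then $[z]$ annihilates $\cF$. By Theorem~\ref{thm:iso} this forces $[z]=0$, and so $z=0$. Thus $\Theta$ is injective. As $\Theta$ is $\Tr(\cH)$-linear and $1$ generates $Z(\cH)$, formula \eqref{eq:conjugate} and the irreducibility of $\cF$ give
\[
\Theta(Z(\cH))=(\W/I)\,e^{p_1}=e^{p_1}\big((\W/I)\cdot1\big)=e^{p_1}\cF.
\]
So $\Phi$ is a bijection onto $\cF$. The intertwining property is \eqref{eq:conjugate} with $y=\psi(h)$ and $v=\Phi(z)$. The last assertion holds because $\cF$ is a faithful irreducible $\W/I$-module.
\end{proof}

This proves Theorem~\ref{thm:main}, with the isomorphism $\tau\psi$.

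\begin{remark}\label{rem:twist}
With respect to $\psi$ itself, the modules $Z(\cH)$ and $\cV$ are not isomorphic. By \eqref{eq:diagonal}, the element $\psi(h_{0,1})=-w_{0,1}$ is the degree operator. It is diagonalizable on $\cF$, but has no eigenvector in $\Theta(Z(\cH))=e^{p_1}\cF$, which contains no nonzero homogeneous element. The identification of $Z(\cH)$ with $\cV$ in the January 2015 version of \cite{CLLS} should therefore be read with $\tau\psi$ in place of $\psi$.
\end{remark}

\end{document}
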